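\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\begin{document}
\title{{\bf A SHORT CONSTRUCTION OF NUMERICALLY TRIVIAL FIBRATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tsuji's fibration theorem for an arbitrary
pseudoeffective singular hermitian line bundle on a smooth projective
variety. The proof rests on one inequality on a fibered surface and on
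the invariance of Tsuji's intersection numbers under field automorphisms
of $\CC$. It needs no volume estimates, no slicing of currents, no
Hilbert schemes and no quotient theorem. Two clauses of the original
statement are known to need correction. We prove them in corrected form
and show by examples that the corrections are necessary. MSC 32J25
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a pseudoeffective singular hermitian line bundle on a
smooth complex projective variety $X$. We write $\cI_m=\cI(h^m)$ for the
multiplier ideal sheaves and set
\[
Z:=\bigcup_{m\geq 1}V(\cI_m).
\]
To each curve $C\not\subset Z$, Tsuji \cite{T} attached a number
$(L,h)\cdot C\geq 0$ (cf.\ Definition \ref{def:int}). It is the part of
$L\cdot C$ which is not used up by the ideals $\cI_m$. His fibration
theorem \cite[Theorem 1.1 and Remark 1.2]{T} says that, through very
general points, the curves on which this number vanishes fill out the
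fibers of a rational map. We shall prove it in the following form.

\begin{theorem}[Fibration theorem]\label{main}
There is a rational fibration $f:X\dashrightarrow Y$, unique up to
birational equivalence of $Y$, with the following properties.
\begin{enumerate}
\item For a very general fiber $F$, the map $f$ is regular at every point
of $F\setminus Z$.
\item The restriction $(L,h)|_F$ is well defined for all fibers $F$ over
the complement of a pluripolar set. It is numerically trivial for every
very general fiber on which it is well defined.
\item Let $g:X\dashrightarrow Y'$ be any rational fibration such that the
restriction of $(L,h)$ to almost every fiber is well defined and
numerically trivial. Then $f$ factors through $g$. In particular
$\dim Y\leq\dim Y'$, and in case of equality $g$ is birationally
equivalent to $f$.
\item Let $x\in X$ be very general and let $F$ be the fiber through $x$.
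Then $(L,h)\cdot C=0$ for every curve $C\subset F$ not contained in $Z$,
and $(L,h)\cdot C>0$ for every curve $C$ through $x$ not contained in $F$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In \cite{T}, property 1 is asserted with no exception for $Z$, so that
$f$ would be regular over the generic point of $Y$. Also $h|_F$ is
asserted to be well defined for very general $F$. Both assertions fail in
general, as was pointed out in \cite[Section 3]{B} and \cite{E}
respectively. These are the only two clauses we have weakened. The first
is recovered when $Z=\emptyset$, or after replacing $X$ by a modification
on which $f$ is a morphism. The second is recovered when the poles of $h$
lie in a countable union of proper subvarieties.
\end{remark}

The next two examples show that no other choice of fibration would save
the original wording. They are not used in the proof.

\begin{example}\rm
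{\em If regularity over the generic point is required on $X$ itself, then
uniqueness fails} (compare the flop example in \cite[Section 4]{L1}).
Let $X$ be the blowing up of $\PP^3$ at two points $p_1,p_2$, and let
$\Lambda$ be the strict transform of the line joining them. The planes
through this line give a pencil $(s_0:s_1)$ of sections of
$L=H-E_1-E_2$ with base locus $\Lambda$. Put
$h=1/(|s_0|^2+|s_1|^2)$, so that $Z\subset\Lambda$.

On a member $F$ of the pencil we have $L|_F=\cO_F(\Lambda)$ and
$\cI(h^m|_F)=\cO_F(-m\Lambda)$, so $(L,h)|_F$ is numerically trivial. A
general line has $(L,h)\cdot C=1$. By Theorem \ref{main}, the pencil is
therefore the only fibration with numerically trivial fibers and base of
dimension at most $1$. It is not regular over the generic point. On the
other hand, the projections $X\to\PP^2$ from $p_1$ and from $p_2$ are
morphisms whose general fibers miss $\Lambda$ and have $L$-degree $0$.
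Both would be minimal, and they have different fibers.
\end{example}

\begin{example}\rm
{\em The pluripolar set cannot be avoided.} Let $\{a_j\}_{j\geq1}$ be
distinct points, dense in the unit disk. The weight
\[
\varphi(z)=\tfrac12\log(1+|z|^2)+\sum_{j\geq 1}2^{-j}\log|z-a_j|
\]
defines a metric $h=e^{-\varphi}$ on $L=\cO(1)$ over $X=\PP^1$. Here
$\cI_m=\cO(-\sum\lfloor 2^{-j-1}m\rfloor a_j)$, so $(L,h)\cdot X=1/2$
and the fibers must be points. But $\{\varphi=-\infty\}$ contains a dense
$G_\delta$ subset of the disk, which is uncountable by Baire's theorem.
\end{example}

The closest earlier work is the proof by Eckl \cite{E}, which completes
Tsuji's argument with a variant of the intersection number (cf.\ Remark
\ref{rem:eckl}). It uses a slicing theorem for currents, an inductive
estimate of volumes, sections of high multiplicity, and finally a
quotient construction. Eckl later refined the fibration to a foliation
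\cite{E2}. For nef line bundles there is an algebraic proof by Bauer et
al.\ \cite{B}, and Lehmann \cite{L1} treats pseudoeffective divisors
without a metric. These two rely on the quotient theorems of Campana
\cite{C} and Koll\'ar \cite[IV.4]{K}. Null directions of a current can
also be integrated by means of Lie brackets and algebraically integrable
foliations; see \cite[Sections 1.4 and 2.1]{CP}.

We keep Tsuji's plan of choosing a trivial subvariety of maximal
dimension. Two observations make it short.

First, the volume estimates can be replaced by a single inequality on a
surface (Lemma \ref{key}). This extends \cite[Proposition 2.5]{B} from
nef line bundles to singular metrics. The reduction to surfaces, including
the use of a contracted section, comes from \cite{B}. Relative bigness
takes the place of the Hodge index theorem, as in \cite[Section 2.2]{L2};
see also \cite{F} for an elementary treatment of the criterion for
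Cartier divisors. Our addition is that subadditivity controls the base
points of all the $\cI_m$ at once.

Second, {\em the intersection numbers depend only on countably many
algebraic objects}. Hence they are preserved by the automorphisms of
$\CC$ over a countable field, and these automorphisms permute the very
general points of $X$ transitively. So it is enough to construct one
fiber. The map $f$ is then read off from the equations of that fiber, a
classical device of Weil and Rosenlicht \cite{W,R}.

Throughout, varieties and curves are irreducible and subvarieties are
closed. A {\em rational fibration} is a dominant rational map of
projective varieties with irreducible general fiber. Its {\em fibers} are
those of its graph, viewed in $X$. ``Very general'' excludes a countable
union of proper Zariski closed sets, and ``almost every'' excludes a set
of Lebesgue measure zero.

\section{Intersection numbers for singular hermitian line bundles}

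In this section we recall the definitions and express the intersection
number as a limit of degrees.

\subsection{Multiplier ideal sheaves}

Locally $h=e^{-\varphi}$ with $\varphi$ plurisubharmonic, and $\cI_m$
consists of the holomorphic germs $s$ such that $|s|^2e^{-m\varphi}$ is
locally integrable. A restriction or pullback of $h$ is {\em well
defined} if its weight is not identically $-\infty$. We quote four
standard facts, for which \cite{D} is a general reference.

\begin{theorem}\label{std}
\begin{enumerate}
\item[(a)] {\rm (\cite{N,Sk})} Each $\cI_m$ is a nonzero coherent ideal
sheaf, and $Z\subset\{\varphi=-\infty\}$.
\item[(b)] {\rm (\cite[Proposition 1]{Si})} There is an ample line bundle
$A$ such that $\cO_X(mL+A)\otimes\cI_m$ is globally generated for all
$m\geq1$.
\item[(c)] {\rm (\cite{DEL})} $\cI_{m+m'}\subset\cI_m\cdot\cI_{m'}$ for
all $m,m'\geq1$.
\item[(d)] {\rm (\cite{DEL}, \cite[Chapter 14]{D})} If $\mu:M\to X$ is a
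morphism from a smooth variety and $\mu^*h$ is well defined, then
$\cI(\mu^*h^m)\subset\cI_m\cO_M$.
\end{enumerate}
\end{theorem}

Part (d) is the Ohsawa--Takegoshi restriction formula, applied to the
graph of $\mu$ in $M\times X$.

\subsection{Intersection numbers}

\begin{definition}[{\cite[Definitions 2.9, 2.10, 4.2]{T}}]\label{def:int}
For a curve $C\not\subset Z$ we put
\[
(L,h)\cdot C:=\limsup_{m\to\infty}\frac1m
\dim H^0(C,\cO_C(mL)\otimes\cI_m/\mathrm{torsion}).
\]
We call $(L,h)$ numerically trivial if this number is zero whenever
$h|_C$ is well defined. For a subvariety $V$ on which $h$ is well
defined, we call $(L,h)|_V$ numerically trivial if its pullback to a
resolution of $V$ is so.
\end{definition}

The choice of the resolution does not matter (cf.\ Remark \ref{rem:bir}).

Let $\gamma:C\to X$ be a morphism from a projective curve with
$\gamma(C)\not\subset Z$, and let $\tilde C$ be the normalization of $C$.
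Suppressing $\gamma$ from the notation, we set
\[
d_m(C):=m\deg\gamma^*L+\deg(\cI_m\cO_{\tilde C}).
\]

\begin{lemma}\label{deg}
The limit $\ell(C):=\lim d_m(C)/m$ exists and is nonnegative. It is zero
if $\gamma$ is constant. Otherwise it equals $(L,h)\cdot\gamma(C)$
multiplied by the degree of $C\to\gamma(C)$.
\end{lemma}

\pf{Lemma \ref{deg}}
By Theorem \ref{std}(c) and (b), the sequence $d_m(C)$ is subadditive and
bounded below by $-\deg\gamma^*A$. This gives the first assertion. The
number $d_m$ is zero for constant maps and is multiplied by the degree
under finite covers. So we may assume that $C\subset X$. If
$\mathfrak c$ is the conductor of $\tilde C\to C$, then
\[
\mathfrak c\,\cI_m\cO_{\tilde C}\ \subset\
\cI_m\cO_C=\cO_C\otimes\cI_m/\mathrm{torsion}\ \subset\
\cI_m\cO_{\tilde C}.
\]
By the Riemann--Roch theorem on $\tilde C$, the dimension in Definition
\ref{def:int} is therefore $d_m(C)+O(1)$. \QED

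It is convenient to have a notion of triviality which involves only $L$
and the ideals $\cI_m$.

\begin{definition}
A subvariety $V\subset X$ is {\bf null} if $V\not\subset Z$ and
$(L,h)\cdot C=0$ for every curve $C\subset V$ with $C\not\subset Z$.
\end{definition}

Thus a point outside $Z$ is null. A subvariety of a null subvariety is
null unless it lies in $Z$.

\section{Criteria for numerical triviality}

In this section we prove the inequality on which the argument rests, and
we compare null subvarieties with numerically trivial ones.

\subsection{Key lemma}

\begin{lemma}\label{key}
Let $S$ be a smooth projective surface and $e:S\to X$ a morphism. Let
$q:S\to B$ be a morphism onto a smooth curve, with connected fibers and
with a section $\Sigma$. Suppose that $e(\Sigma)$ is null, and that
$e(F)$ is null for uncountably many smooth fibers $F$ of $q$. Then $e(S)$
is null.
\end{lemma}

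\pf{Lemma \ref{key}}
Every curve in $e(S)$ is the image of a curve in $S$. So it suffices to
show that $\ell(\Gamma)=0$ for each curve $\Gamma\subset S$ with
$e(\Gamma)\not\subset Z$. Let $a$ be the sum of $\Gamma\cdot F$ and the
genus of a smooth fiber $F$. We claim that
\begin{equation}\label{ineq}
\ell(\Gamma)\leq a\,\frac{d_j(\Sigma)}{j}\qquad\text{for every }j\geq1.
\end{equation}
The right hand side tends to $a\,\ell(\Sigma)=0$, so this will prove the
lemma.

Fix $j$. Blowing up points of $S$ and taking strict transforms changes
neither side of (\ref{ineq}). Hence we may assume that $\cI_j\cO_S$ is
invertible. For every $m$ write
\[
\cI_m\cO_S=\cO_S(-D_m)\cdot\cJ_m,\qquad P_m:=m\,e^*L-D_m,
\]
where $D_m$ is an effective divisor and $V(\cJ_m)$ is finite. For a curve
$C\subset S$ with $e(C)\not\subset Z$ we have $d_m(C)\leq P_m\cdot C$,
with equality if $C$ misses $V(\cJ_m)$. Among the given fibers we choose
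one, $F$, which misses the countable set $\bigcup_mV(\cJ_m)$. Then
\[
P_m\cdot F=d_m(F)=o(m).
\]
Now let $m=rj$. The divisor $D_m-rD_j$ is effective by Theorem
\ref{std}(c). It does not contain $\Sigma$, because
$e(\Sigma)\not\subset Z$. Since $\cJ_j=\cO_S$, we get
\[
P_m\cdot\Sigma\leq rP_j\cdot\Sigma=r\,d_j(\Sigma).
\]

On the generic fiber of $q$ the degree of $a\Sigma-\Gamma$ equals the
genus, so there it is linearly equivalent to an effective divisor by the
Riemann--Roch theorem. Hence $G:=a\Sigma+bF-\Gamma$ is numerically
equivalent to an effective divisor for some integer $b\geq0$. By Theorem
\ref{std}(b), $P_m+e^*A$ has only finitely many base points, so it is
nef. Thus $(P_m+e^*A)\cdot G\geq0$, and
\[
d_m(\Gamma)\leq P_m\cdot\Gamma
\leq a\,r\,d_j(\Sigma)+b\,d_m(F)+e^*A\cdot G .
\]
Neither $b$ nor $G$ depends on $r$. Dividing by $m=rj$ and letting
$r\to\infty$, we obtain (\ref{ineq}). \QED

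\subsection{Characterization of null subvarieties}

We use a familiar consequence of Bertini's theorem. In a projective
variety, any two distinct points lie on a curve. If the dimension is at
least two, any curve and any point lie on an irreducible surface. (Cut by
general hypersurfaces of large degree through the given set.)

\begin{lemma}\label{point}
Let $W\subset X$ be a subvariety and let $w\in W\setminus Z$. If every
curve in $W$ through $w$ is null, then $W$ is null.
\end{lemma}

\pf{Lemma \ref{point}}
This is clear if $\dim W\leq1$. Otherwise, by the fact just recalled, we
may assume that $W$ is a surface. On a resolution of $W$, take a general
pencil of very ample curves through a point $w'$ above $w$, and blow up
its base points. We get a fibered surface $S\to\PP^1$ mapping onto $W$.
The exceptional curve over $w'$ is a section whose image is the null
point $w$. The images of the smooth fibers pass through $w$, so they are
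null. Now apply Lemma \ref{key}. \QED

\begin{lemma}\label{compare}
Let $V\subset X$ be a subvariety on which $h$ is well defined, and let
$\mu:M\to V$ be a resolution. If $V$ is null, then $\mu^*(L,h)$ is
numerically trivial. The converse holds if there is an effective divisor
$E$ on $M$ such that
\begin{equation}\label{incl}
\cI_m\cO_M(-E)\subset\cI(\mu^*h^m)\qquad\text{for all }m\geq1.
\end{equation}
\end{lemma}

\pf{Lemma \ref{compare}}
Let $C\subset M$ be a curve on which $\mu^*h$ is well defined. Define
$d'_m(C)$ like $d_m(C)$, using $\cI(\mu^*h^m)$ in place of $\cI_m$.
Theorem \ref{std}(d) gives $d'_m(C)\leq d_m(C)$, which proves the first
assertion. If (\ref{incl}) holds and $C\not\subset E$, then
$d_m(C)\leq d'_m(C)+E\cdot C$. So the converse follows from Lemma
\ref{point}, applied at a point $w\notin\mu(E)$ with
$\varphi(w)>-\infty$ over which $\mu$ is an isomorphism. \QED

\begin{remark}\label{rem:bir}\rm
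For $V=X$, the change of variables formula gives (\ref{incl}) with $E$
the divisor of the Jacobian of $\mu$. Hence $\mu^*(L,h)$ is numerically
trivial if and only if $X$ is null. In particular numerical triviality is
invariant under modifications.
\end{remark}

\section{The fibration theorem}

In this section we construct $f$ and verify its properties.

\subsection{Generic points}

Let $K\subset\CC$ be a countable algebraically closed field and $W$ a
variety defined over $K$. A complex point of $W$ is {\em $K$-generic} if
it lies in no proper closed subset defined over $K$. There are only
countably many such subsets. So if a subvariety of $W$ contains one
$K$-generic point of $W$, then its very general points are $K$-generic in
$W$. We need two facts from field theory.
\begin{itemize}
\item $\Aut(\CC/K)$ acts transitively on the $K$-generic points of $W$,
since these are the $K$-embeddings of the field $K(W)$ into $\CC$.
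\item Any countable subfield $K'\subset\CC$ is the fixed field of
$\Aut(\CC/K')$.
\end{itemize}

The sheaves $\cI_m$ are algebraic by GAGA. We fix a countable
algebraically closed field $k\subset\CC$ over which $X$, a projective
embedding of $X$, the bundle $L$ and all the $\cI_m$ are defined. The
group $\Aut(\CC/k)$ acts on the points and subvarieties of $X$. It need
not respect $h$, but it preserves $Z$ and the dimensions in Definition
\ref{def:int}. Therefore {\em it takes null subvarieties to null
subvarieties}.

\begin{lemma}\label{sweep}
Let $K$ be a countable algebraically closed field with
$k\subset K\subset\CC$. Let $V$ be a null subvariety defined over $K$,
and let $C$ be a null curve which meets $V\setminus Z$. Then $C$ lies in
a null subvariety $W$ defined over $K$.
\end{lemma}

\pf{Lemma \ref{sweep}}
Let $W$ be the smallest closed set defined over $K$ which contains $C$.
It is irreducible, and each of its proper closed subsets defined over $K$
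meets $C$ in a finite set. So some point $w\in C$ is $K$-generic in $W$,
and $w\notin Z$. By Lemma \ref{point} it suffices to show that any curve
$\Gamma\subset W$ through $w$ is null.

Pick $v\in (C\cap V)\setminus Z$. The map $\tilde C\to X$, together with
points of $\tilde C$ above $v$ and $w$, is defined over a finitely
generated $K$-subalgebra of $\CC$. In other words there are a variety
$T$, a smooth projective family of connected curves $\mathcal C\to T$
with sections $s_v,s_w$, and a morphism $e:\mathcal C\to X$, all defined
over $K$, which give back these data at a $K$-generic point $t\in T$.
Because $t$ is $K$-generic, $e\circ s_v$ maps $T$ into $V$ and
$e\circ s_w$ maps $T$ dominantly to $W$. The fiber over any $K$-generic
point of $T$ has null image, since this image is conjugate to $C$.

Shrinking $T$ over $K$, we may assume that $e\circ s_w:T\to W$ is flat.
Then every component of the preimage of $\Gamma$ dominates $\Gamma$. So
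there is a curve $B_0\subset T$ through $t$ which dominates $\Gamma$. All
but countably many points of $B_0$ are $K$-generic in $T$.

Pull $\mathcal C$ back to the normalization of $B_0$, and complete it to
a smooth projective fibered surface $S$ on which $e$ is a morphism.
Uncountably many smooth fibers have null image. The section given by
$s_v$ has null image, since this image lies in $V$ and contains $v$. By
Lemma \ref{key}, $e(S)$ is null. As $e(S)$ contains $\Gamma$, the curve
$\Gamma$ is null. \QED

\subsection{Proof of Theorem \ref{main}}

Let $X^\circ$ be the set of $k$-generic points of $X$. It is disjoint
from $Z$. For $x\in X^\circ$ let $N(x)$ be the union of all null
subvarieties through $x$. Equivalently, it is the union of $\{x\}$ and
all null curves through $x$. We have $N(\sigma x)=\sigma N(x)$ for
$\sigma\in\Aut(\CC/k)$.

\step{Step 1. $N(x)$ is a null subvariety.}
Among the null subvarieties which meet $X^\circ$, choose $V$ of maximal
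dimension. It is defined over some countable algebraically closed field
$K\supset k$. Choose $x\in V\cap X^\circ$ which is $K$-generic in $V$. By
Lemma \ref{sweep}, any null curve through $x$ lies in a null subvariety
$W$ defined over $K$. Since $W$ contains $x$, it contains $V$, and so
$W=V$ by maximality. Hence $N(x)=V$.

By transitivity, $N(x)$ is a conjugate of $V$ for {\em every}
$x\in X^\circ$. If $x'\in N(x)\cap X^\circ$, then $N(x)\subset N(x')$,
and the two have the same dimension. Thus for $x,x'\in X^\circ$,
\begin{equation}\label{part}
x'\in N(x)\iff N(x')=N(x).
\end{equation}

\step{Step 2. The map $f$, and property 4.}
Choose $\delta$ so that $V$ is cut out by forms of degree $\delta$. For
$x\in X^\circ$ let $c(x)$ be the space of forms of degree $\delta$
vanishing on $N(x)$. This is a point of a fixed Grassmannian. It
determines $N(x)$, and $c(\sigma x)=\sigma c(x)$. So $c(x)$ is fixed by
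$\Aut(\CC/k(x))$, and its coordinates lie in $k(x)\cong k(X)$. Hence
there is a rational map $f$, defined over $k$, which agrees with $c$ at
one point of $X^\circ$. By transitivity $f=c$ on all of $X^\circ$. Let
$Y$ be the closure of the image of $f$.

The $k$-generic points of $Y$ are the points $y=f(x)$ with
$x\in X^\circ$. By (\ref{part}), the fiber $F_y$ and $N(x)$ have the same
intersection with $X^\circ$. This intersection is Zariski dense in
$N(x)$. It is also Zariski dense in $F_y$. Indeed, $F_y$ has pure
dimension $\dim X-\dim Y$, while each proper closed subset of $X$ defined
over $k$ meets $F_y$ in smaller dimension. Therefore
\[
F_{f(x)}=N(x)\qquad\text{for all }x\in X^\circ .
\]
So $f$ is a rational fibration, and property 4 holds for every
$x\in X^\circ$.

\step{Step 3. Property 1.}
Let $p\in X\setminus Z$ and let $K$ be the algebraic closure of $k(p)$.
Suppose that $p\in F_y$, where $y=f(x)$ and $x\in X^\circ$. Then $x$ lies
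in a null subvariety $W$ defined over $K$. This is clear if $x=p$, and
otherwise we apply Lemma \ref{sweep} to $V=\{p\}$ and a curve in $F_y$
joining $p$ to $x$. For $\sigma\in\Aut(\CC/K)$ we get
$\sigma x\in W\subset N(x)$, so $\sigma y=y$ by (\ref{part}). Thus $y$ is
a $K$-rational point.

Consequently the fiber $\{y'\in Y\mid p\in F_{y'}\}$ of the graph of $f$
over $p$ contains only countably many $k$-generic points of $Y$. So none
of them lies on a component of positive dimension, and $y$ is an isolated
point of this fiber. By Zariski's main theorem $f$ is regular at $p$.

\step{Step 4. Property 2.}
A very general fiber is null, so the second assertion follows from Lemma
\ref{compare}. Near a general point of $Y$, the local holomorphic
sections of $f$ fill an open subset of $X$. One of them, $s$, therefore
satisfies $\varphi\circ s\not\equiv-\infty$. The metric is well defined
on the nearby fibers outside the pluripolar set
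$\{\varphi\circ s=-\infty\}$. This proves the first assertion.

\step{Step 5. Property 3 and uniqueness.}
Let $\mu:X'\to X$ be a modification, with $X'$ smooth and projective,
such that $g\circ\mu$ is a morphism. Let $J$ be the Jacobian of $\mu$. A
general fiber $M$ of $g\circ\mu$ is a resolution of the corresponding
fiber of $g$, and $J|_M\not\equiv0$. For each $m$ take finitely many
sections $s$ generating $\cO_X(mL+A)\otimes\cI_m$. By change of
variables, the functions
\[
|J\cdot\mu^*s|^2e^{-m\varphi\circ\mu}
\]
are locally integrable on $X'$. By Fubini's theorem they are all locally
integrable on almost every $M$. This gives (\ref{incl}) with $E$ the
divisor of $J|_M$.

By Lemma \ref{compare}, almost every fiber of $g$ is null. Almost every
fiber of $g$ also contains a point $x\in X^\circ$, and so lies in
$N(x)=F_{f(x)}$. Hence the closure of the image of
$(g,f):X\dashrightarrow Y'\times Y$ projects birationally to $Y'$. This
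means that $f=u\circ g$ for a dominant rational map
$u:Y'\dashrightarrow Y$. If $\dim Y'=\dim Y$, then $u$ is birational,
because the general fiber of $f$ is irreducible. Finally, two fibrations
with properties 2 and 3 factor through each other, which gives
uniqueness. \QED

\begin{remark}\rm
The map $f$ was built from $L$ and the ideals $\cI_m$ alone. All metrics
with minimal singularities on a pseudoeffective line bundle have the same
ideals $\cI_m$. So they define one and the same fibration, as in
\cite[Corollary 1.1]{T}.
\end{remark}

\begin{remark}\label{rem:eckl}\rm
Eckl \cite{E} first pulls $h$ back to $\tilde C$ and then takes
multiplier ideals. His number is at most $(L,h)\cdot C$ by Theorem
\ref{std}(d), and it can be smaller \cite[Section 2]{E}. Property 4
refers to Tsuji's number. Properties 2 and 3 hold in either convention,
because the two notions of numerical triviality agree. Indeed, suppose
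that Eckl's number vanishes on all curves on which $h$ is well defined.
Then $f$ factors through every general linear projection
$X\dashrightarrow\PP^{\dim X-1}$ by property 3. So $f$ is constant and
$X$ is null.
\end{remark}

\section{The algebraic counterpart}

The same argument gives the nef reduction (cf.\ \cite[Section 6]{T},
\cite[Theorem 2.1]{B}) without Campana's quotient theorem.

\begin{theorem}\label{nef}
For a nef line bundle $L$ on a normal projective variety $X$, there is a
rational fibration $f:X\dashrightarrow Y$, regular over the generic point
of $Y$, with the following property. For very general $x\in X$, the
bundle $L$ is numerically trivial on the fiber through $x$, and
$L\cdot C>0$ for every curve $C$ through $x$ not contained in that fiber.
\end{theorem}

\pf{Theorem \ref{nef}}
Put $\cI_m=\cO_X$ for all $m$, so that $Z=\emptyset$ and
$\ell(C)=L\cdot C$. The proof of Lemma \ref{key} works with $A=0$, since
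$P_m=m\,e^*L$ is nef. Lemmas \ref{point} and \ref{sweep} and Steps 1--3
then apply unchanged, as Zariski's main theorem needs only the normality
of $X$. \QED

\end{document}
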